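# On the Stability and Efficiency of Fractional Reserve Banking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low reserve requirements raise steady-state consumption but admit cycles, chaos and sunspots. This paper shows that, in the Lagos–Wright model with banks, a regulator need not choose between stability and efficiency. First, I compute the exact worst-case welfare loss over all equilibria in which money does not collapse. Under standard preferences this loss falls as a low requirement is lowered further, and every such equilibrium beats every equilibrium with 100 percent reserves. Second, I characterize the interest-sensitive reserve rules that deliver determinacy. For all preferences, a money multiplier with interest elasticity one half removes recurrent fluctuations, and no smaller elasticity suffices. Third, I give a fractional reserve rule with exactly one equilibrium, which is monetary and arbitrarily close to the first best. This holds with aggregate shocks and endogenous credit limits, and it needs no fiscal backing.

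> An Act to provide for the establishment of Federal reserve banks, to furnish an elastic currency ...
>
> **Federal Reserve Act (1913)**

## 1 Introduction

The case for 100 percent reserves, made by Fisher (1935) and Friedman (1959), is that money creation by banks destabilizes the economy. The case against is that it makes liquidity needlessly scarce. Sargent (2011) reads the history of this dispute as an unresolved conflict between stability and efficiency.

Lee (2023) puts both sides into one model. A lower reserve requirement improves the steady state, but a low enough requirement also admits cycles of every order, chaos and sunspot equilibria. He does not evaluate the welfare of these equilibria, so the model does not yet say what a regulator should do. This paper takes up the two questions that remain. (i) How much can the instability cost, and is it worth raising the requirement to prevent it? (ii) Which reserve regulations deliver stability and efficiency together?

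The first question calls for a bound on all equilibria, with sunspots of arbitrary form. Unless agents attach positive probability to a collapse of money, liquidity never falls below its steady-state level divided by the gross nominal interest rate. Lowering the requirement weakly raises the floor on liquidity. For low requirements I find the worst non-collapsing equilibrium and its lifetime welfare in closed form. Its loss *decreases* as the requirement falls, and converges to the loss from a single period of mild illiquidity. In Lee's baseline calibration, 100 percent reserves cost about 250 times as much as the worst of these fluctuations.

For the second question, I let the requirement respond to the current interest rate. Write the money multiplier as $\kappa G^\theta$, where $G$ is the gross nominal yield on base money, $\theta\in[0,1]$, and $\kappa$ is large so that the steady state is nearly efficient. The outcome depends on $\theta$ and not on preferences.

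- If $\theta<1/2$, there are cycles.
- If $1/2\le\theta<1$, recurrent fluctuations disappear but speculative hyperinflations remain.
- If $\theta=1$, the steady state is the only equilibrium in which money is always valued.

This is a special case of a necessary and sufficient condition for general rules. Finally, when deposits can be indexed, I give a rule that also removes every equilibrium in which money becomes worthless. By contrast, a 100 percent requirement always leaves a continuum of equilibria.

**Related Literature** The model is that of Lee (2023), which builds on Lagos and Wright (2005), Berentsen, Camera and Waller (2007) and Gu and Wright (2016). Lagos and Wright (2003) and Gu, Monnet, Nosal and Wright (2023) construct cycles and sunspots in such economies. Here the aim is to bound, rank and eliminate all of them.

Sargent and Wallace (1982) show that restrictions which stabilize prices can be inefficient. Smith (1988) studies legal restrictions as a cure for sunspots, and Woodford (1994) finds a conflict between efficiency and determinacy under money growth rules. Grandmont (1986) and Aloi, Jacobsen and Lloyd-Braga (2000) remove endogenous cycles with transfers or public spending. Carlstrom and Fuerst (2003) link local indeterminacy to the elasticity of money demand. The condition below is global and exact, and it concerns an elasticity that the regulator chooses. The equivalence of sunspots and two-period cycles used in its proof goes back to Azariadis and Guesnerie (1986) and Grandmont (1986).

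Hyperinflations are excluded when the liquidity return on the money stock stays away from zero (Brock and Scheinkman, 1980). Obstfeld and Rogoff (1983, 2021) show that obtaining this from preferences requires utility to be unbounded below, and they propose fractional backing instead. Here regulation produces the same property with utility bounded below. The idea that a reserve requirement can give value to an otherwise useless asset is Fama's (1980).

Section 2 sets out the model and Section 3 answers the two questions. Section 4 adds credit and shocks and proves full uniqueness. Section 5 gives magnitudes and Section 6 concludes. All proofs are in Appendix A.

## 2 Model

Each period has a financial market (FM), a decentralized goods market (DM) and a centralized market (CM), in that order. A unit mass of ex ante identical agents has discount factor $\beta=1/(1+\rho)\in(0,1)$ and period utility $U(X)-H+u(q)-c(q)$. Here $X$ and $H$ are CM consumption and labor, and $q$ is the DM good. Assume $u(0)=c(0)=0$, $u',c'>0$ and $u''<0\le c''$. The efficient quantity $q^*$ solves $u'=c'$.

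Base money grows at the gross rate $\gamma$ through lump-sum transfers, and $m_t$ is its real value. Let $R=1+i=\gamma/\beta$. Public information arrives at the start of each FM according to an arbitrary filtration, with conditional expectation $E_t$. Statements about random variables hold almost surely.

### 2.1 Agent's Problem

In the FM an agent learns that she is a buyer, with probability $\sigma\in(0,1)$, or a seller. A buyer meets a seller with probability $\alpha\in(0,1]$. Buying $q$ costs $v(q)$, where $v(0)=0$ and $v'>0$. With real liquidity $z$ she obtains $q(z)=v^{-1}(\min\{z,p^*\})$, where $p^*=v(q^*)$. The liquidity premium is $L(z)=u'(q(z))/v'(q(z))-1$ for $z<p^*$ and $L(z)=0$ otherwise.

**Assumption 1.** *$\gamma\ge1$. The function $L$ is continuous on $(0,\infty)$ and strictly decreasing on $(0,p^*]$. Its limit $L(0)$, possibly infinite, satisfies $\alpha L(0)>i$.*

This is maintained throughout. It allows take-it-or-leave-it offers and Kalai bargaining, and its last part gives a monetary steady state even with 100 percent reserves. Since $zL(z)\le\int_0^zL\le u(q(z))$, the function $zL(z)$ is bounded and vanishes as $z\to0$. The *isoelastic economy* has $u(q)=Cq^{1-\eta}/(1-\eta)$ with $\eta\in(0,1)$, and $c(q)=v(q)=q$.

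Buyers borrow demand deposits until the loan rate satisfies $i_{l,t}=\alpha L(z_t)$. Aggregate CM consumption and labor are the same in every equilibrium. Expected lifetime utility therefore falls short of the first best by

$$J_t=E_t\sum_{j\ge0}\beta^j\Delta(z_{t+j}),\qquad \Delta(z)=\sigma\alpha\,[S(p^*)-S(z)],$$

where $S(z)=u(q(z))-c(q(z))$.

### 2.2 Bank's Problem and Equilibrium

Competitive banks obtain reserves by paying $i_{s,t}$ on savings deposits. They lend by creating demand deposits, subject to the reserve requirement $\chi_t\in(0,1]$. Zero profit gives $i_{l,t}=\chi_ti_{s,t}$.

Let $\omega$ be the share of the base placed in savings deposits. In Lee (2023) only sellers hold them, so $\omega=1-\sigma$. Because $i_s\ge i_l$, buyers would also hold them if allowed to, and then $\omega=1$. The results cover both cases.

Define the multiplier $k_t=1-\omega+\omega/\chi_t\ge1$ and the gross yield on base money $G_t=1+(1-\omega)i_{l,t}+\omega i_{s,t}$. Choosing $\chi_t$ is the same as choosing $k_t$, and $k_t=1$ means 100 percent reserves. The FM clears when

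$$\sigma z_t=k_tm_t,\qquad G_t=1+k_t\alpha L(z_t).\tag{1}$$

When interest rates are zero, $z_t$ is the liquidity available to a buyer. The Euler equation and transversality condition are

$$Rm_t=E_t[m_{t+1}G_{t+1}],\qquad \lim_{t\to\infty}\beta^tE\,m_t=0.\tag{2}$$

If $m_t=0$, nominal claims are worthless and $z_t=m_tG_t=0$.

**Definition 1.** *An equilibrium is an adapted process $(m_t,z_t,G_t)$, with $m_t\ge0$ integrable, that satisfies (1)–(2) under the reserve policy. It is* monetary *if $m_t>0$ for all $t$. Money* collapses *on the event $\{m_t\to0\}$. An equilibrium is* non-collapsing *if this event has probability zero.*

Cycles and the stationary sunspot equilibria of Lee (2023) are non-collapsing. Hyperinflations and his bubble-and-burst paths are monetary, but they collapse.

With a fixed requirement, (1) and the Euler equation reduce to

$$z_t=E_tf(z_{t+1}),\qquad f(z)=\frac zR\,[1+k\alpha L(z)].\tag{3}$$

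The monetary steady state $z_s$ solves $k\alpha L(z_s)=i$ and rises to $p^*$ as $\chi\to0$.

## 3 Results

### 3.1 Fixed Requirements

No requirement set in advance, however high, prevents collapse.

**Proposition 1 (Collapse under Predetermined Requirements).** *Suppose $\chi_{t+1}$ is a function of the history up to date $t$. Then there is a continuum of deterministic monetary equilibria with $m_t\to0$ and $z_t\to0$.*

What distinguishes fixed requirements is therefore their recurrent fluctuations, and I compare them on non-collapsing equilibria. Let $\pi_t$ be the probability of collapse given date-$t$ information, and let $\underline z=\min_{z\ge z_s}f(z)$.

**Proposition 2 (Liquidity Floor).** *Fix $\chi$.*

*(a) Every equilibrium satisfies $z_t\ge(1-\pi_t)\underline z$. Moreover $\underline z\ge z_s/R$, and $\underline z$ weakly rises as $\chi$ falls.*

*(b) Suppose $z[1+\alpha L(z)]$ is strictly increasing, as it is in every isoelastic economy. Then every non-collapsing equilibrium with any $\chi<1$ has strictly higher DM consumption and surplus, at every date and in every state, than every equilibrium with $\chi=1$.*

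Real balances can grow in expectation by at most the factor $R$. If they are too far below $z_s$ to regain it in one step, agents must give some weight to a further decline.

The floor limits the depth of recessions. To find their cost we also need their frequency. Put

$$z_*=p^*/R,\qquad G_*=1+k\alpha L(z_*).$$

Lee's sufficient conditions for two-period cycles and for chaos are $G_*\ge R^2$ and $G_*\ge R^3$.

**Assumption 2.** *On $[z_*,p^*)$, the functions $z\Delta(z)/L(z)$ and $z[1+(R^2-1)L(z)/L(z_*)]$ are nonincreasing.*

Lemma 2 verifies this for every isoelastic economy with $i\le1/2$. It also holds for small $i$ whenever $u,c,v$ are $C^2$ and $L'(p^*-)<0$.

**Proposition 3 (Exact Cost of Instability).** *Let Assumption 2 hold and let $R^n\le G_*<R^{n+1}$ with $n\ge2$. Let $T$ be the random variable with values in $\{n,n+1\}$ and $E[R^{-T}]=1/G_*$. The maximum of $J_t$ over all filtrations and all non-collapsing equilibria is*

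$$\bar J(\chi)=\frac{\Delta(z_*)}{1-E[\beta^T]}.\tag{4}$$

*It is attained by an equilibrium in which trade is efficient except for one-period recessions with $z_t=z_*$, separated by independent copies of $T$. As $\chi$ falls to zero, $\bar J(\chi)$ strictly decreases to $\Delta(z_*)$.*

In this equilibrium money earns interest only in recessions, and that interest must cover the cost of holding it. A larger multiplier makes each recession pay more, so recessions must be rarer. The long booms that make real balances volatile are periods of efficient trade.

**Corollary 1 (Stability Is Not Worth Its Price).** *Let Assumption 2 hold and let $\Delta/L^2$ be nondecreasing on $[z_*,p^*)$, as it is in the isoelastic economy. If the steady state is the only non-collapsing equilibrium under some fixed requirement, then its loss exceeds*

$$\frac{\Delta(z_*)}{(1-\beta)(2+i)^2}.$$

*Hence, if $(1-\beta)(2+i)^2<1$, the worst non-collapsing equilibrium under a sufficiently low requirement is strictly better than all such steady states.*

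### 3.2 Elastic Requirements

Now let the requirement respond to the market-wide yield, $k_t=K(G_t)$. Each bank still takes it as given. The loan rate is then $r(G)=(G-1)/K(G)$.

**Definition 2.** *A rule is a continuous function $K:[1,\infty)\to[1,\infty)$ such that $K$ and $r$ are nondecreasing. Write $r_\infty=\lim_{G\to\infty}r(G)$.*

Let $Z(r)\in(0,p^*]$ solve $\alpha L(Z)=r$ for $0\le r<\alpha L(0)$, and put $Z(r)=0$ otherwise. The demand for base money is

$$D(G)=\sigma Z(r(G))/K(G).$$

The monetary steady state has $G=R$ and $m=D(R)$. Under the scaled rule $\kappa K$ it approaches the first best as $\kappa\to\infty$.

**Proposition 4 (Elasticity Principle).** *Let $K$ be a rule.*

*(a) The steady state is the only non-collapsing equilibrium if and only if*

$$sD(Rs)<D(R/s)\quad\text{for all }s\in(1,R].\tag{5}$$

*It is the only monetary equilibrium if and only if, in addition, $r_\infty<\alpha L(0)$.*

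*(b) If*

$$K(Rs)\ge sK(R/s)\quad\text{for all }s\in(1,R],\tag{6}$$

*then (5) holds for all preferences and trading mechanisms satisfying Assumption 1. If (6) fails, then for each of them the rule $\kappa K$ has a two-period cycle for all large $\kappa$.*

The two yields in (6) differ by the factor $s^2$. So (6) says that the arc elasticity of the multiplier around the steady state is at least one half.

**Corollary 2 (Two Simple Rules).**

*(a) Let $K(G)=\kappa G^\theta$ with $\theta\in[0,1]$ and $\kappa$ large. The non-collapsing equilibrium is unique if and only if $\theta\ge1/2$. The monetary equilibrium is unique if and only if $\theta=1$.*

*(b) Let $k\ge1$ and $k\alpha L(0)>R$. Under $K(G)=k\max\{1,G/R\}$, the only monetary equilibrium is the steady state of the fixed multiplier $k$.*

In (b) the regulator keeps the existing requirement, however low. It only promises to relax the requirement if the yield rises above normal, and it never has to do so. That promise removes cycles, chaos, bubbles and hyperinflations.

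## 4 Money and Unsecured Credit

As in Lee (2023), let $c(q)=v(q)=q$ and let buyers use unsecured credit up to a limit $b_t\ge0$. Total liquidity is $w_t=z_t+b_t$, which replaces $z_t$ as the argument of $L$, $S$ and $\Delta$. I also allow $\alpha_t$ and $u_t$ to follow any adapted process, with $u_t(0)=0$ and $u_t'>0>u_t''$.

A defaulter is caught with probability $\mu\in[0,1]$ and excluded forever. The limit is $\mu$ times the value of continued participation, which is trade surplus less the cost of holding money:

$$b_t=\mu\sum_{j\ge1}\beta^jE_t\big[\sigma\alpha_{t+j}S_{t+j}(w_{t+j})-\sigma z_{t+j}i_{l,t+j}\big],\qquad i_{l,t}=\alpha_tL_t(w_t).\tag{7}$$

This is Lee's recursion for the debt limit in present-value form. It implies

$$b_t\le b_t^*\equiv\mu\sigma\sum_{j\ge1}\beta^jE_t[\alpha_{t+j}S_{t+j}(q^*_{t+j})].$$

The next assumption says that credit alone cannot support efficient trade.

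**Assumption 3.** *$S_t(q_t^*)$ is uniformly bounded, and there are constants $\bar q,\epsilon>0$ with $q_t^*\le\bar q$ and $\alpha_tL_t(b_t^*+\epsilon)\ge\epsilon$ for all $t$.*

Without shocks this simply says $b^*<q^*$. The dynamics are now two-dimensional, but instability remains cheap.

**Proposition 5 (Cost of Instability with Credit).** *Suppose fundamentals are constant and $b^*<q^*$. Let $\bar J(\chi)$ be the supremum of $J_t$ over non-collapsing equilibria with fixed requirement $\chi$. Then*

$$\limsup_{\chi\to0}\bar J(\chi)\le\Delta(w_*),\qquad w_*=b^*+(q^*-b^*)/R.$$

It remains to deal with equilibria in which money becomes worthless. No reserve rule can remove these if all bank claims are nominal. So let loans and deposits be indexed to CM goods. When money is valued this changes nothing, because the date-$t$ price of money is known in the FM.

Let $\nu_t\ge0$ be the real interest paid for use of the whole base during period $t$, so that $\nu_t=i_{s,t}m_t$ when $m_t>0$. A bank holding the fraction $x$ of the base may issue real demand deposits up to $x\Lambda_t$. A reserve ratio $\chi_t$ corresponds to $\Lambda_t=m_t/\chi_t$. An equilibrium is now a nonnegative adapted process satisfying (7), transversality, the policy, and

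$$\sigma z_t=(1-\omega)m_t+\omega\Lambda_t,\qquad \nu_t=i_{l,t}\Lambda_t,\qquad Rm_t=E_t[m_{t+1}+\sigma z_{t+1}i_{l,t+1}].\tag{8}$$

These are FM clearing, zero profit and the Euler equation. The last uses $(1-\omega)m\,i_l+\omega\nu=\sigma z\,i_l$. Consider the policy

$$\Lambda_t=\max\{m_t,\ \nu_t/\bar r,\ \delta\}.\tag{9}$$

With $\delta=0$ and valued money, this is the reserve ratio $\chi_t=\min\{1,\bar r/i_{s,t}\}$. The constant $\delta$ is a small issue that banks may always make, shared in proportion to their reserves.

**Proposition 6 (Unique and Nearly Efficient Equilibrium).** *Let Assumption 3 hold, and let $0<\bar r<\min\{\epsilon,\ i\epsilon/\bar q,\ \rho\}$ and $0<\delta<\sigma\epsilon$. Under (9) there is exactly one equilibrium. It is monetary, does not depend on sunspots, and satisfies*

$$i_{l,t}=\bar r,\qquad m_t=\sigma\bar r\sum_{j\ge1}R^{-j}E_tz_{t+j},\qquad J_t\le\frac{\sigma\bar q\,\bar r}{1-\beta}.$$

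*With $\delta=0$, and with or without indexation, the same process is the only monetary equilibrium.*

The rule makes the base a claim to the income $\sigma\bar rz_t$, and that income does not vanish when money loses value. The regulator need not observe preferences, shocks or credit limits, and never spends any goods.

Uniqueness is not obtained by shutting markets off the equilibrium path. For $\delta>0$ the FM clears at every $m_t,b_t\ge0$. The loan rate is the smaller of $\bar r$ and the rate that would prevail with $\Lambda_t=\max\{m_t,\delta\}$.

## 5 Calibrated Examples

Table 1 evaluates the formulas at Lee's calibration without credit: $\beta=0.9709$, $i=0.0564$, $\sigma=\alpha=\omega=0.5$ and $\eta=0.1409$.

**Table 1.** Annuitized loss $(1-\beta)J$, in percent of the first-best DM surplus

| Policy | Equilibrium | Loss |
|---|---|---:|
| $\chi=1$ | best | 15.7 |
| $\chi=0.0777$ (U.S. benchmark) | steady state | 0.52 |
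| $\chi=0.0170$ ($G_*=R^2$) | worst non-collapsing | 0.063 |
| $\chi=0.0110$ ($G_*=R^3$) | worst non-collapsing | 0.043 |
| Any fixed $\chi$ without cycles | steady state | above 0.029 |
| $\chi=0.0062$ ($G_*=R^5$) | worst non-collapsing | 0.026 |
| $\chi\to0$ | worst non-collapsing | 0.004 |
| Rule (9) with $\bar r=0.0005$ | unique | 0.002 |

With 100 percent reserves, DM consumption is permanently at least 53 percent below its efficient level. With $G_*\ge R^2$, no non-collapsing equilibrium ever falls more than 5.4 percent below it.

In Lee's calibration with credit ($\eta=0.3222$, $\mu=0.1359$), $b^*=0.54q^*$, so Assumption 3 holds. The lifetime bound in Proposition 5 equals the loss from one period at $0.975q^*$. The monetary steady state with 100 percent reserves stays at $0.72q^*$ forever.

## 6 Conclusion

In this model the conflict between stability and efficiency comes from holding the reserve ratio fixed. Even then, the fluctuations admitted by a low ratio cost less than the scarcity needed to prevent them. A ratio that falls fast enough as interest rates rise removes the conflict, and rule (9) leaves a single, nearly efficient equilibrium.

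The welfare comparisons of fixed ratios exclude collapse, and they use quasi-linear utility. Banks here neither fail nor face runs, so prudential arguments for narrow banking are outside the analysis.

## Appendix A: Proofs

**Lemma 1.** *Let $g:[0,\infty)\to[0,\infty)$ be continuous on $(0,\infty)$, with $g(0)=0$ and $x/R\le g(x)\le(x+B)/R$ for a constant $B$. Suppose that, for some $x_s>0$, $g(x)>x$ on $(0,x_s)$ and $g(x)<x$ on $(x_s,\infty)$. Put $\underline x=\min_{x\ge x_s}g(x)\in[x_s/R,x_s]$. Call a nonnegative integrable adapted process a solution if $x_t=E_tg(x_{t+1})$ and $\beta^tEx_t\to0$.*

*(a) Every solution satisfies $x_t\le B/i$.*

*(b) Every nonnegative adapted process with $x_t\ge E_tg(x_{t+1})$ satisfies $x_t\ge(1-\pi_t)\underline x$, where $\pi_t$ is the conditional probability that it tends to zero.*

*(c) The constant $x_s$ is the only non-collapsing solution if and only if $g$ has no two-period cycle.*

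**Proof.** (a) Iteration gives $x_t\le R^{-j}E_tx_{t+j}+B/i$. Since $1/R\le\beta$, the first term tends to zero in mean.

(b) Let $h(x)=\max\{\underline x-x,0\}$ and $d(x)=h(x)-h(g(x))$. Then $d\ge0$, because $g(x)\ge x$ for $x\le x_s$ and $h(g(x))=0$ for $x\ge x_s$. On $(0,\underline x)$, $d$ is continuous and positive. Since $h$ is convex and nonincreasing,

$$h(x_t)\le E_th(g(x_{t+1}))=E_t[h(x_{t+1})-d(x_{t+1})].$$

So $h(x_t)$ is a bounded submartingale and converges. Also $\sum_tE\,d(x_t)<\infty$, so $d(x_t)\to0$. The limit of $h(x_t)$ therefore cannot lie in $(0,\underline x)$. It equals $\underline x$ if $x_t\to0$, and equals $0$ otherwise. Hence $\underline x-x_t\le h(x_t)\le\pi_t\underline x$.

(c) A two-period cycle is a non-collapsing solution. Conversely, take any non-collapsing solution. Let $[x^-,x^+]$ be the smallest closed interval containing every $x_t$ almost surely. By (a) and (b) it is a compact subset of $(0,\infty)$.

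Each $x_t$ is an average of values of $g$ on this interval. So the interval contains points $x,x'$ with $g(x)\ge x^+$ and $g(x')\le x^-$. It follows that $x\le x_s\le x'$, $g(x)\ge x'$ and $g(x')\le x$. If either point equals $x_s$, then both do, so $x^+\le x_s\le x^-$ and the solution is constant.

Otherwise $x<x_s<x'$. By continuity some $x''\in[x,x_s)$ has $g(x'')=x'$, and so $g(g(x''))\le x''$. On the other hand, $g(g(y))>y$ for $0<y<\underline x$. Indeed, if $g(y)\le x_s$ then $g(g(y))\ge g(y)>y$, and otherwise $g(g(y))\ge\underline x>y$. Thus $g\circ g$ has a fixed point in $(0,x'']$, where $g$ has none. ∎

**Lemma 2.** *Assumption 2 holds in the isoelastic economy when $i\le1/2$, and $\Delta/L^2$ is nondecreasing in that economy. Assumption 2 also holds for all small $i$ if $u,c,v$ are $C^2$ near $q^*$ and $L'(p^*-)<0$.*

**Proof.** In the isoelastic economy rescale so that $p^*=1$. Then $L(z)=z^{-\eta}-1$ is convex on $(0,1]$, and $\Delta=\sigma\alpha I$ with $I(z)=\int_z^1L$. Convexity gives $I\le(1-z)L/2$. The inequality $1-z^\eta\ge\eta(1-z)$ gives $-L'/L\le1/[z(1-z)]$. Hence, for $z\ge1/R\ge2/3$,

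$$\Big(\log\frac{zI}{L}\Big)'\le\frac1z-\frac2{1-z}+\frac1{z(1-z)}=\frac{2-3z}{z(1-z)}\le0.$$

Next, $R^\eta\le1+\eta i$ implies $(R^2-1)/L(z_*)\ge2/\eta$. It also implies

$$(zL)'=(1-\eta)z^{-\eta}-1\le-\eta(1-i)\le-\eta/2\quad\text{on }[z_*,1).$$

So the second function in Assumption 2 is nonincreasing. Finally, $L^2=2\int_z^1L|L'|\le2|L'(z)|I$, which says $(I/L^2)'\ge0$.

In the general case $\Delta$ has a double zero at $p^*$ and $L$ has a simple zero. As $z\uparrow p^*$, the logarithmic derivative of the first function is $1/z-(1+o(1))/(p^*-z)<0$. As $i\to0$, the derivative of the second function tends to $-1$ uniformly on $[z_*,p^*)$. ∎

**Proof of Proposition 1.** Choose $z^\circ>0$ with $\alpha L(z^\circ)>i$, and put $P(z)=\sigma\alpha zL(z)$. Suppose $0<Rm_t\le P(z^\circ)$. Given $k_{t+1}$, the equation $\sigma z/k_{t+1}+P(z)=Rm_t$ has a solution $z_{t+1}\in(0,z^\circ)$, because $P(0+)=0$.

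Define $m_{t+1}$ and $G_{t+1}$ by (1). Then $m_{t+1}=Rm_t/G_{t+1}$, and $G_{t+1}\ge1+\alpha L(z^\circ)>R$. So the construction continues forever from any small $m_0>0$, and $m_t\to0$ geometrically. Since $P(z_{t+1})\le Rm_t$ and $P$ is continuous and positive on $(0,z^\circ]$, we also have $z_t\to0$. ∎

**Proof of Proposition 2.** (a) Apply Lemma 1(b) to $f$. Raising $k$ raises $f$ pointwise and shrinks the set $[z_s,\infty)$, so it weakly raises $\underline z$.

(b) Let $f_1$ and $z_s^1<p^*$ be the map and steady state for $k=1$. In any equilibrium with $k=1$, the essential supremum $z^+$ of the process is finite by Lemma 1(a). Since $f_1$ is increasing, $z^+\le f_1(z^+)$, and so $z^+\le z_s^1$. For $k>1$ we have $z_s>z_s^1$ and $f\ge f_1$. Therefore $\underline z\ge f_1(z_s)>z_s^1$. Now use (a) with $\pi_t=0$. ∎

**Proof of Proposition 3.** Let $\bar J$ denote the right side of (4), and let $\bar x=f(z_*)=z_*G_*/R$.

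*Step 1: The floor.* The second condition in Assumption 2 makes $zL(z)$ decreasing on $[z_*,p^*]$. As $k\alpha\ge(R^2-1)/L(z_*)$, it then makes $f$ nonincreasing there. Since $G_*>R$, we have $z_s\in(z_*,p^*)$. Thus $\underline z=f(p^*)=z_*$, and $z_t\ge z_*$ in every non-collapsing equilibrium. Also $f\le\bar x$ on $[z_*,p^*]$.

*Step 2: A concave potential.* Define $\Psi(\bar xR^j)=\beta^{-j}$ for all integers $j$, and interpolate linearly. On the cell $[\bar xR^j,\bar xR^{j+1}]$ the slope is $\rho\gamma^{-j}/(i\bar x)$. Since $\gamma\ge1$, $\Psi$ is increasing and concave. It satisfies $\Psi(x/R)=\beta\Psi(x)$.

Put $Q(z)=\Psi(zG_*)-\Psi(z)$. The point $z_*=E[\bar xR^{1-T}]$ is an average of two adjacent nodes, so $\Psi(z_*)=E[\beta^{T-1}]$. Also $\Psi(z_*G_*)=1/\beta$. Hence

$$\beta\bar JQ(z_*)=\Delta(z_*).\tag{10}$$

I claim that $zQ(z)$ is nondecreasing. Inside cell $j$, $x\Psi'(x)$ lies between $(\rho/i)\beta^{-j}$ and $R(\rho/i)\beta^{-j}$. If $z$ is in cell $j$, then $zG_*$ is in a higher cell. So wherever $Q$ is differentiable,

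$$zQ'(z)\ge(\rho/i)\beta^{-j}(1-R)=-\rho\beta^{-j}.$$

Moreover $Q(z)\ge\Psi(Rz)-\Psi(z)=\rho\Psi(z)\ge\rho\beta^{-j}$. Adding the two bounds gives $(zQ)'\ge0$. The claim follows because $Q$ is continuous and piecewise linear.

*Step 3: The upper bound.* Take $z\in[z_*,p^*)$ and set $\lambda=L(z)/L(z_*)\in(0,1]$. Then $Rf(z)=(1-\lambda)z+\lambda zG_*$. Using concavity, then the claim with (10), then Assumption 2,

$$\bar J[\Psi(f(z))-\beta\Psi(z)]=\beta\bar J[\Psi(Rf(z))-\Psi(z)]\ge\beta\bar J\lambda Q(z)\ge\frac{\lambda z_*\Delta(z_*)}{z}\ge\Delta(z).$$

Let $\Phi=\min\{\Psi,1\}$, which is concave. Then

$$\bar J\Phi(f(z))\ge\Delta(z)+\beta\bar J\Phi(z)\quad\text{for all }z\ge z_*.\tag{11}$$

For $z<p^*$ this follows from the previous display, since $\Psi(f(z))\le\Psi(\bar x)=1$. For $z\ge p^*$ it holds because $\Delta(z)=0$ and $\Phi(z/R)=\min\{\beta\Psi(z),1\}\ge\beta\Phi(z)$.

Put $Y_t=\bar J\Phi(f(z_t))\in[0,\bar J]$. By (11), (3) and Jensen's inequality, $Y_t\ge\Delta(z_t)+\beta E_tY_{t+1}$. Iterating gives $J_t\le Y_t\le\bar J$.

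*Step 4: Attainment.* Set $z_0=z_*$ and $z_1=p^*$. At date 2 reveal a draw of $T$. Set $z_j=\bar xR^{j+1-T}$ for $2\le j<T$, and $z_T=z_*$. Then repeat with independent draws.

For $2\le j<T$ we have $z_j\ge z_*G_*R^{2-T}\ge z_*R=p^*$. Therefore $f(z_j)=\bar xR^{j-T}$ for $2\le j\le T$, which verifies (3) at dates $2,\dots,T-1$. At date 0, $f(z_1)=z_*$. At date 1, $E_1f(z_2)=\bar xR^2/G_*=p^*$.

The process is bounded and at least $z_*$, so it is a non-collapsing equilibrium. Its loss solves $J_0=\Delta(z_*)+E[\beta^T]J_0$, so $J_0=\bar J$.

Finally, $E[\beta^T]$ is the value at $1/G_*$ of the piecewise linear function through the points $(R^{-j},\beta^j)$. It strictly decreases to zero as $k$ increases. ∎

**Proof of Corollary 1.** By Step 4 above, uniqueness requires $G_*<R^2$, that is, $k\alpha L(z_*)<i(2+i)$. Hence $L(z_s)=i/(k\alpha)>L(z_*)/(2+i)$. If $z_s\ge z_*$, monotonicity of $\Delta/L^2$ gives $\Delta(z_s)>\Delta(z_*)/(2+i)^2$. If $z_s<z_*$, the same inequality is immediate. The steady-state loss is $\Delta(z_s)/(1-\beta)$. The last statement follows because $\bar J(\chi)\to\Delta(z_*)$. ∎

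**Proof of Proposition 4.** *Step 1: Reduction.* Since $K(G)r(G)=G-1$, at least one of $K$ and $r$ strictly increases between any two points, and at least one is unbounded. So $D$ is continuous, strictly decreasing where positive, and tends to zero. Also $D(R)>0$, because $r(R)\le i<\alpha L(0)$.

For $m>0$, (1) therefore has a unique solution $G(m)$. It equals $1$ if $m\ge D(1)$, and $D^{-1}(m)$ otherwise. The Euler equation becomes $m_t=E_tg(m_{t+1})$, where

$$Rg(m)=mG(m)=m+\sigma\alpha zL(z),\qquad z=K(G(m))\,m/\sigma.\tag{12}$$

This $g$ satisfies the hypotheses of Lemma 1, with steady state $D(R)$.

*Step 2: Cycles.* Points $0<m<m'=sm$ form a two-period cycle if and only if $G(m)=Rs$ and $G(m')=R/s$. This requires $s\le R$. For $s<R$ such a pair exists exactly when $sD(Rs)=D(R/s)$. For $s=R$ it exists exactly when $RD(R^2)\ge D(1)$.

So (5) excludes two-period cycles. Conversely, suppose (5) fails at some $s$. Either it also fails at $R$, or by continuity equality holds somewhere in $[s,R)$. In both cases there is a cycle. Lemma 1(c) now gives the first statement of (a).

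*Step 3: Collapse.* As $m\downarrow0$, $r(G(m))$ rises to $\min\{r_\infty,\alpha L(0)\}$.

If $r_\infty<\alpha L(0)$, then (12) gives $Rg(0+)=\sigma r_\infty Z(r_\infty)>0$. Thus $\inf_{m>0}g(m)>0$, and every monetary equilibrium is bounded away from zero. Non-collapsing equilibria are always monetary, since zero is absorbing. So the two classes coincide.

If $r_\infty\ge\alpha L(0)$, then $z\to0$ in (12), and $g(0+)=0$. For any $m_t\in(0,D(R))$ there is then $m_{t+1}\in(0,m_t)$ with $g(m_{t+1})=m_t$. The resulting sequence is a monetary equilibrium. It decreases to zero because $g$ has no fixed point in $(0,D(R))$. This completes (a).

*Step 4: Part (b).* Condition (5) reads

$$s\,\frac{Z(r(Rs))}{Z(r(R/s))}<\frac{K(Rs)}{K(R/s)}.\tag{13}$$

Assume (6). If $r(Rs)>r(R/s)$, the left side is below $s$, so (13) holds. If $r(Rs)=r(R/s)$, both are positive. The left side is then $s$, and the right side is $(Rs-1)/(R/s-1)>s^2$. So (13) holds again.

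Now suppose (6) fails at $s$. Replacing $K$ by $\kappa K$ leaves the right side of (13) unchanged and below $s$. It divides $r$ by $\kappa$, so the left side tends to $s$ as $\kappa\to\infty$. Hence (5) fails for all large $\kappa$, and Step 2 gives a cycle. ∎

**Proof of Corollary 2.** Both functions are rules. In (a), $K(Rs)/K(R/s)=s^{2\theta}$. Moreover $r_\infty=\infty$ for $\theta<1$, and $r_\infty=1/\kappa$ for $\theta=1$. In (b), $K(R)=k$, condition (6) holds with equality, and $r_\infty=R/k$. Apply Proposition 4. ∎

**Proof of Proposition 5.** Take $k$ so large that the solution $z_s$ of $k\alpha L(z_s)=i$ exceeds $b^*$. In equilibrium, $Rz_t=E_t[z_{t+1}G_{t+1}]$ with

$$G_t=1+k\alpha L(w_t)\ge1+k\alpha L(z_t+b^*).$$

Apply Lemma 1(b) to $g(z)=z[1+k\alpha L(z+b^*)]/R$. Every non-collapsing equilibrium then has $z_t\ge\zeta_k\equiv(z_s-b^*)/R$, and $\zeta_k\to(q^*-b^*)/R>0$.

Choose $a\in(0,1]$ with $R^{-a}=\beta$. Jensen's inequality gives $z_t^a\ge\beta E_t[z_{t+1}^a+z_{t+1}^a(G_{t+1}^a-1)]$. Iterating, on the event $\{z_t\le q^*\}$,

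$$\sum_{j\ge1}\beta^jE_t[G_{t+j}^a-1]\le(q^*/\zeta_k)^a.$$

For any $\xi\in(0,q^*)$ it follows that

$$\sum_{j\ge1}\beta^j\Pr{}_t(w_{t+j}\le q^*-\xi)\le\frac{(q^*/\zeta_k)^a}{[1+k\alpha L(q^*-\xi)]^a-1},$$

which tends to zero as $k\to\infty$.

The function $\Gamma(w)=\Delta(w)+\sigma\alpha wL(w)$ is bounded and continuous, and it vanishes for $w\ge q^*$. Since $\xi$ is arbitrary, there are constants $\varepsilon_k\to0$, the same for all non-collapsing equilibria, with

$$\sum_{j\ge1}\beta^jE_t\Gamma(w_{t+j})\le\varepsilon_k\quad\text{on }\{z_t\le q^*\}.$$

By (7) and $z\le w$, we have $b^*-b_t\le\varepsilon_k$ on this event. There, $J_t\le\Delta(\zeta_k+b^*-\varepsilon_k)+\varepsilon_k$. If instead $z_t>q^*$, no loss occurs before the next date with $z\le q^*$, so the same bound holds. Let $k\to\infty$. ∎

**Proof of Proposition 6.** Take any equilibrium if $\delta>0$, or any monetary equilibrium if $\delta=0$. In both cases $\Lambda_t>0$.

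*Step 1: The base is small.* By (8) and (9), $i_{l,t}=\nu_t/\Lambda_t\le\bar r$. If $i_{l,t}>0$, then $z_t\le w_t<\bar q$. So $0\le z_ti_{l,t}\le\bar q\bar r$. Iterate the Euler equation, using transversality and $1/R\le\beta$:

$$m_t=\sigma\sum_{j\ge1}R^{-j}E_t[z_{t+j}i_{l,t+j}]\le\sigma\bar q\bar r/i<\sigma\epsilon.\tag{14}$$

*Step 2: The loan rate is $\bar r$.* On the event $i_{l,t}<\bar r$ we have $\nu_t/\bar r<\Lambda_t$, so $\Lambda_t=\max\{m_t,\delta\}<\sigma\epsilon$. Then $z_t<\epsilon$ and $w_t<b_t^*+\epsilon$. Assumption 3 gives $i_{l,t}\ge\epsilon>\bar r$, a contradiction.

Thus $w_t=\hat w_t$, the unique solution of $\alpha_tL_t(w)=\bar r$. It lies in $(b_t^*+\epsilon,q_t^*)$.

*Step 3: The debt limit is unique.* Equation (7) now says that $b$ is a fixed point of

$$(\mathcal Tb)_t=\mu\sigma\sum_{j\ge1}\beta^jE_t\big[\alpha_{t+j}S_{t+j}(\hat w_{t+j})-\bar r(\hat w_{t+j}-b_{t+j})\big].$$

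Consider the adapted processes with $0\le b_t\le b_t^*$. They form a complete metric space under the essential supremum over dates and states, and every equilibrium limit belongs to it.

Concavity gives $\alpha_tS_t(\hat w_t)\ge\alpha_t\hat w_tL_t(\hat w_t)=\bar r\hat w_t$. So each bracket lies between $0$ and $\alpha_{t+j}S_{t+j}(q_{t+j}^*)$, and $\mathcal T$ maps the space into itself. It is a contraction with modulus $\mu\sigma\bar r/\rho<1$.

Hence $b$ is unique. Then $z_t=\hat w_t-b_t>\epsilon$ is unique, and (14) determines $m_t>0$. The first two equations of (8) determine $\Lambda_t$ and $\nu_t$.

*Step 4: Existence and welfare.* Conversely, define the variables by these formulas. They satisfy (7) and (8). The process $m_t$ is bounded, so transversality holds. Since $m_t<\sigma\epsilon<\sigma z_t$, we have $\Lambda_t\ge\sigma z_t>\max\{m_t,\delta\}$. Together with $\nu_t=\bar r\Lambda_t$, this gives (9).

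Iterating $\mathcal T$ from zero shows that the equilibrium depends only on current fundamentals and conditional expectations of future fundamentals. It is therefore unaffected by sunspots. Finally,

$$\Delta_t(\hat w_t)=\sigma\alpha_t\int_{\hat w_t}^{q_t^*}L_t\le\sigma\bar r\bar q,$$

which gives the bound on $J_t$. ∎
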